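\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ag}{\mathcal{A}}
\newcommand{\heis}{{\mathsf H}_3(\zz)}
\newcommand{\hhat}{{\mathsf H}_3(\zz_2)}
\newcommand{\xf}{\mathsf{x}}
\newcommand{\yf}{\mathsf{y}}
\newcommand{\zf}{\mathsf{z}}

\title[A minimal strongly aperiodic SFT on the Heisenberg group]{A minimal strongly aperiodic shift of finite type on the discrete Heisenberg group using two-digit counters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of \c{S}ahin, Schraudner and Ugarcovici that the discrete Heisenberg group carries a strongly aperiodic shift of finite type with a minimal, strongly aperiodic, almost one-to-one factor. Our symbols record a few binary digits of the coordinates of a point of the $2$-adic Heisenberg group, and our local rules say how these digits change under the generators. The resulting shift of finite type is itself minimal, which answers a question left open by those authors.
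\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Every non-empty shift of finite type (SFT) over $\zz$ contains a periodic configuration, while over $\zz^2$ finitely many local rules can exclude all periods. For other finitely generated groups one would like to know whether such strongly aperiodic SFTs exist, and how close to minimal they can be. This paper concerns the discrete Heisenberg group $\heis$, that is, the set $\zz^3$ with the product
\begin{equation}\label{e:law}
(x,y,z)\cdot(x',y',z')=(x+x',\,y+y',\,z+z'+xy').
\end{equation}
For this group \c{S}ahin, Schraudner and Ugarcovici proved the following.

\begin{thm}[{\cite[Theorem 1.1]{SSU}}]\label{t:ssu}
There exist a strongly aperiodic $\heis$-SFT, a strongly aperiodic minimal $\heis$-subshift, and a factor map from the former onto the latter which is everywhere at most two-to-one and is one-to-one on a dense set of configurations.
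\end{thm}

Their proof interleaves Robinson tilings with binary counters of unbounded width, aligns the supertiles in two directions, and then synchronizes and coordinates the overflows of the counters. The SFT they obtain is not minimal, and they close by asking for an explicit one that is. Our main result provides such an example, and yields Theorem~\ref{t:ssu} with the identity as the factor map.

\begin{thm}\label{t:main}
There is a nearest neighbor $\heis$-SFT which is both strongly aperiodic and minimal.
\end{thm}

The example is given by a formula. At a point $(x,y,z)$ we write down two consecutive binary digits of each coordinate, once starting at the last non-zero digit of $x$ and once starting at the last non-zero digit of $y$. Along the planes $x=\mathrm{const}$ and $y=\mathrm{const}$, respectively, these digits behave as counters modulo $4$. Where two planes cross, counters of consecutive scales share a digit and counters of equal scale coincide. A single induction on the scale then recovers the $2$-adic position of any valid configuration, which gives aperiodicity. Minimality holds because the formula is invariant under multiplying all coordinates by $2$. No planar tile set is needed, and we rely on no result from the literature.

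\subsection*{Background on aperiodic shifts of finite type}
The first aperiodic SFTs on $\zz^2$ are due to Berger \cite{B66} and Robinson \cite{R71}. Robinson's SFT is not minimal, since its two halves may slide along a fault line; its unique minimal subshift is described in \cite{GJS}. Minimal aperiodic SFTs are known on $\zz^2$ (see \cite{Bal,DR}) and on products of $\zz$ with free groups \cite{ABH}. On $\heis$, the bare existence of a strongly aperiodic SFT also follows from the simulation theorem of Barbieri and Sablik \cite{BS}, and from a short argument of Jeandel \cite{J} which superimposes a planar SFT lifted from the abelianization and independent planar configurations on the cosets of a $\zz^2$ subgroup. Neither argument gives the minimal factor, and we know of no earlier proof of Theorem~\ref{t:ssu} other than the original one.

Several of our ingredients are borrowed. The dyadic hierarchy of lines that exchange information where they cross is Robinson's, and sending extra information along these lines to prevent faults is the usual way of making his tilings minimal. From \cite{SSU} we take the observation that the shear $z\mapsto z+y$ preserves this hierarchy, the idea of running counters inside cosets, and the separate treatment of exceptional cosets. Local rules for the last non-zero digits of $p$-adic numbers also appear in the work of Greenfeld and Tao \cite{GT}. Subshifts that are almost one-to-one over an odometer are studied for general groups in \cite{CP}, and Heisenberg odometers in \cite{LSU}.

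\subsection*{Organization of the paper}
Section~\ref{s:subshifts} fixes terminology and Section~\ref{s:digits} introduces the alphabet. In Section~\ref{s:construction} we state the local rules and prove strong aperiodicity. Section~\ref{s:minimal} establishes minimality.

\section{Subshifts on finitely generated groups}\label{s:subshifts}

Let $G$ be a group with a finite generating set $\mathcal S$, and let $\ag$ be a finite alphabet. We call elements of $G$ \emph{sites} and elements of the compact space $\ag^G$ \emph{configurations}. The group acts on configurations by $(\sigma^g\omega)(h)=\omega(hg)$, and a \emph{subshift} is a closed invariant subset of $\ag^G$. It is an \emph{SFT} if it is defined by finitely many forbidden patterns. In particular, prescribing for each $s\in\mathcal S$ the allowed values of the pair $(\omega(h),\omega(sh))$ defines an SFT, called a \emph{nearest neighbor} SFT.

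A non-empty subshift $\Omega$ is \emph{strongly aperiodic} if no $\omega\in\Omega$ is fixed by a non-trivial element of $G$. It is \emph{minimal} if it contains no other non-empty subshift. A \emph{factor map} is a continuous equivariant surjection.

\section{Two-digit counters}\label{s:digits}

Let $\zz_2$ be the ring of $2$-adic integers and $v$ its valuation, with $v(0)=\infty$. For $s=\sum_{i\ge0}s_i2^i\in\zz_2$, where $s_i\in\{0,1\}$, and for $k\ge0$, put
\[
d_k(s)=s_k+2s_{k+1}\in\zz/4\zz,\qquad
e_k(s)=\begin{cases}1&\text{if }2^k\mid s,\\0&\text{otherwise.}\end{cases}
\]
Both depend only on $s$ modulo $2^{k+2}$. We think of $d_k$ as a counter and of $e_k$ as the carry that advances it. The following identities are immediate from binary addition; in the third, elements of $\zz/4\zz$ are represented by $0,1,2,3$.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} $d_k(s)=d_k(s-1)+e_k(s)$.
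\item\label{D2} $d_k(s+t)=d_k(s)+d_k(t)$ whenever $2^k\mid t$.
\item\label{D3} $d_{k+1}(s)\equiv\lfloor d_k(s)/2\rfloor\pmod 2$.
\item\label{D4} $d_{n+k}(r+2^ns)=d_k(s)$ for integers $0\le r<2^n$, and $e_{n+k}(2^ns)=e_k(s)$.
\end{enumerate}

We apply these operations to triples coordinatewise, and from now on denote the coordinates of a triple $u$ by $u_1,u_2,u_3$. To each $p=(x,y,z)\in\zz_2^3$ with $x\ne0$ and $y\neq0$ we attach the symbol $\Phi(p)=(c,a,\alpha,b,\beta)$, where
\[
c=p\bmod 4,\qquad
(a,\alpha)=\bigl(d_{v(x)}(p),\,e_{v(x)}(p)\bigr),\qquad
(b,\beta)=\bigl(d_{v(y)}(p),\,e_{v(y)}(p)\bigr).
\]
The triples $a,b\in(\zz/4\zz)^3$ are the \emph{counters} of the symbol and $\alpha,\beta\in\{0,1\}^3$ are their \emph{carries}. Our alphabet $\ag$ is the finite set of values of $\Phi$. The next lemma lists what a symbol knows about the relation between its components.

\begin{lem}\label{l:symbols}
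Every symbol $(c,a,\alpha,b,\beta)\in\ag$ has $\alpha_1=\beta_2=1$ and satisfies the following.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} If $c_1$ is odd, then $a=c$ and $\alpha=(1,1,1)$. If $c_2$ is odd, then $b=c$ and $\beta=(1,1,1)$.
\item\label{S2} If $\beta_1=1$ and $b_1$ is odd, then $a=b$.
\item\label{S3} If $\beta_1=1$ and $b_1$ is even, then $\alpha_2=0$ and $\alpha_3\le\beta_3$. If moreover $b_1=2$, then $a\equiv\lfloor b/2\rfloor\pmod2$.
\item\label{S4} If $\alpha_2=1$ and $a_2$ is even, then $\beta_1=0$ and $\beta_3\le\alpha_3$. If moreover $a_2=2$, then $b\equiv\lfloor a/2\rfloor\pmod2$.
\end{enumerate}
\end{lem}

\begin{proof}
Write the symbol as $\Phi(x,y,z)$. The first assertion and \ref{S1} restate the definition. If $\beta_1=1$, then $v(x)\ge v(y)$ and $b_1=x/2^{v(y)}\bmod4$. Thus $b_1$ is odd exactly when $v(x)=v(y)$, and $b_1=2$ exactly when $v(x)=v(y)+1$. Together with \ref{D3} this gives \ref{S2} and \ref{S3}. Exchanging $x$ and $y$ gives \ref{S4}.
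\end{proof}

\section{Constructing a strongly aperiodic $\heis$-SFT}\label{s:construction}

\subsection{The Heisenberg group and its $2$-adic completion}
The identity of $\heis$ is $o=(0,0,0)$. We use the generators $\xf=(1,0,0)$, $\yf=(0,1,0)$ and $\zf=(0,0,1)$, the last of which is central. For $h=(x,y,z)$ we have
\begin{equation}\label{e:gen}
\xf h=(x+1,y,z+y),\qquad \yf h=(x,y+1,z),\qquad \zf h=(x,y,z+1).
\end{equation}
An \emph{$x$-wall} is the set of all sites with a given first coordinate, and a \emph{$y$-wall} is the set of all sites with a given second coordinate. These are the cosets $\langle\yf,\zf\rangle h$ and $\langle\xf,\zf\rangle h$, respectively.

Formula \eqref{e:law} also makes $\zz_2^3$ a compact group $\hhat$, in which $\heis$ is dense and \eqref{e:gen} remains valid. Reducing the coordinates modulo $2^n$ is a homomorphism onto the finite group ${\mathsf H}_3(\zz/2^n\zz)$. We call $\gamma\in\hhat$ \emph{generic} if neither $\gamma_1$ nor $\gamma_2$ lies in $\zz$. Generic points are dense in $\hhat$.

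\subsection{The local rules}
Given a configuration $\omega\in\ag^{\heis}$, we write $c(h)$, $a(h)$, $\alpha(h)$, $b(h)$, $\beta(h)$ for the components of $\omega(h)$. Let $\Omega$ be the nearest neighbor SFT of all configurations that obey, at every site $h$, the rules
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $c(sh)=s\cdot c(h)$ in ${\mathsf H}_3(\zz/4\zz)$, for $s\in\{\xf,\yf,\zf\}$;
\item\label{R2} $a(\yf h)=a(h)+(0,\alpha_2(\yf h),0)$ and $a(\zf h)=a(h)+(0,0,\alpha_3(\zf h))$;
\item\label{R3} $b(\xf h)=b(h)+(\beta_1(\xf h),0,b_2(h))$ and $b(\zf h)=b(h)+(0,0,\beta_3(\zf h))$.
\end{enumerate}
Thus the counter $a$ runs along the $x$-walls and the counter $b$ along the $y$-walls. On a given wall, the counter is determined by its carries and its value at one site.

\begin{lem}\label{l:exist}
For generic $\gamma$ the formula $\omega_\gamma(h)=\Phi(h\gamma)$ defines a configuration in $\Omega$. In particular, $\Omega$ is non-empty.
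\end{lem}

\begin{proof}
The first two coordinates of $h\gamma$ never vanish, so $\omega_\gamma$ is well defined. Rule \ref{R1} is clear. By \eqref{e:gen}, left multiplication by $\yf$ or $\zf$ preserves the first coordinate, so \ref{R2} is an instance of \ref{D1}. Left multiplication by $\xf$ or $\zf$ preserves the second coordinate $y$, so \ref{R3} follows from \ref{D1} and from \ref{D2} with $t=y$ and $k=v(y)$.
\end{proof}

\begin{lem}\label{l:carries}
In every $\omega\in\Omega$ the carries $\alpha_2$ and $\beta_1$ are invariant under $h\mapsto\zf h$, the carry $\alpha_3$ under $h\mapsto\yf h$, and the carry $\beta_3$ under $h\mapsto\xf h$.
\end{lem}

\begin{proof}
Recall that $\zf$ is central. The carries $\alpha_2$ and $\beta_1$ are increments of $a_2$ and $b_1$, which are $\zf$-invariant. The carry $\alpha_3$ is the $\zf$-increment of $a_3$, which is $\yf$-invariant. Finally, $\beta_3$ is the $\zf$-increment of $b_3$, and $b_3(\xf h)-b_3(h)=b_2(h)$ is $\zf$-invariant.
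\end{proof}

\subsection{Alignment of the counters}
Let $k\ge0$ and $\gamma\in\hhat$. We say that $\omega\in\Omega$ is \emph{$k$-aligned with $\gamma$} if at every site $h$, writing $p=h\gamma$, we have $c(h)=p\bmod4$ and
\begin{align*}
(a(h),\alpha(h))&=(d_j(p),e_j(p))\quad\text{whenever } j=v(p_1)\le k,\\
(b(h),\beta(h))&=(d_j(p),e_j(p))\quad\text{whenever } j=v(p_2)\le k.
\end{align*}
This condition depends only on $\gamma$ modulo $2^{k+2}$. It holds for $\omega$ and $\gamma$ if and only if it holds for $\sigma^g\omega$ and $g\gamma$, where $g\in\heis$ is arbitrary.

\begin{prop}\label{p:align}
For every $\omega\in\Omega$ and $k\ge0$, the points $\gamma$ with which $\omega$ is $k$-aligned form exactly one residue class modulo $2^{k+2}$.
\end{prop}

\begin{proof}
Rule \ref{R1} gives $c(h)=h\cdot c(o)$ for all $h$. By \ref{S1}, $\omega$ is therefore $0$-aligned with $\gamma$ precisely when $\gamma\equiv c(o)\pmod 4$.

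Assume the statement for $k$ and put $m=k+1$. Every residue class meets $\heis$, so after shifting $\omega$ we may suppose that it is $k$-aligned with $o$. Below, $h=(x,y,z)$ denotes a site. The \emph{level} of the $x$-wall through $h$ is $v(x)$, and that of the $y$-wall through $h$ is $v(y)$. We have to determine the counters on the walls of level $m$.

\smallskip
\emph{Step 1: the carries.} Let $h$ lie on an $x$-wall of level $m$. If $j=v(y)\le k$, then alignment gives $(b(h),\beta(h))=(d_j(h),e_j(h))$. So $\beta_1(h)=1$ and $b_1(h)$ is even, with $b_1(h)=2$ when $j=k$. By \ref{S3} and \ref{D3},
\begin{equation}\label{e:parity}
\alpha_2(h)=0\ \text{ if }2^m\nmid y,\qquad\quad
a(h)\equiv d_m(h)\!\!\pmod2\ \text{ if }v(y)=k.
\end{equation}
Suppose that $2^m\mid y$. Both numbers $y\pm2^k$ have valuation $k$, and $y$ is the only multiple of $2^m$ between them. Hence \ref{R2} and \eqref{e:parity} give, modulo $2$,
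\[
\alpha_2(h)\equiv a_2(x,y+2^k,z)-a_2(x,y-2^k,z)\equiv d_m(y+2^k)-d_m(y-2^k)\equiv1.
\]
So $\alpha_2(h)=e_m(y)$ on the whole wall. Similarly, if $v(y)=k$, then
\[
\alpha_3(h)\equiv a_3(x,y,z)-a_3(x,y,z-1)\equiv d_m(z)-d_m(z-1)\equiv e_m(z)\pmod 2.
\]
Thus $\alpha_3(h)=e_m(z)$ at these sites, and by Lemma~\ref{l:carries} on the whole wall. As $\alpha_1=1$, we conclude that $\alpha(h)=e_m(h)$ on every $x$-wall of level $m$.

On a $y$-wall of level $m$ the same argument, using \ref{S4} and \ref{R3}, shows that $b(h)\equiv d_m(h)\pmod2$ when $v(x)=k$, and that $\beta(h)=e_m(h)$ throughout. The only new feature is that $\xf$ adds $y$ to the third coordinate. This is harmless, because $b_1$ and $\beta_1$ do not depend on $z$, and $e_m(z+y)=e_m(z)$.

\smallskip
\emph{Step 2: the counters.} Define the \emph{error} $t(h)$ to be $a(h)-d_m(h)$ on an $x$-wall of level $m$, and $b(h)-d_m(h)$ on a $y$-wall of level $m$. By Step~1 it is even at some site of each such wall. We now subtract \ref{D1} and \ref{D2} from the local rules; by Step~1 the carries cancel. On an $x$-wall we find that $t$ is constant. On a $y$-wall we find that
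\[
t(\zf h)=t(h),\qquad t(\xf h)=t(h)+(0,0,t_2(h)).
\]
Since $x$ is even on an $x$-wall of level $m$, in both cases there is a triple $\varepsilon\in\{0,1\}^3$, depending only on the wall, such that
\begin{equation}\label{e:error}
t(h)=2(\varepsilon_1,\,\varepsilon_2,\,\varepsilon_3+x\varepsilon_2).
\end{equation}
Every $x$-wall of level $m$ meets every $y$-wall of level $m$. At a common site $\beta_1=1$ and $b_1\equiv d_m(x)\equiv1\pmod 2$, so $a=b$ by \ref{S2}, and the two errors agree. Consequently $\varepsilon$ is the same for all walls of level $m$.

\smallskip
\emph{Step 3: the next digit.} If $\omega$ is $m$-aligned with a point, then it is $k$-aligned with that point. So modulo $2^{m+2}$ the only candidates are the points $\gamma=2^{m+1}\delta$ with $\delta\in\{0,1\}^3$, and $\omega$ is $k$-aligned with each of them. For such $\gamma$, formula \eqref{e:law} gives, with coordinatewise addition,
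\[
h\gamma=h+2^{m+1}(\delta_1,\,\delta_2,\,\delta_3+x\delta_2).
\]
Passing from $h$ to $h\gamma$ therefore changes neither $e_m$ nor the set of coordinates of valuation $m$, and it adds $2(\delta_1,\delta_2,\delta_3+x\delta_2)$ to $d_m$. Comparing with \eqref{e:error}, we see that $\omega$ is $m$-aligned with $\gamma$ if and only if $\delta=\varepsilon$.
\end{proof}

\subsection{Strong aperiodicity}
The residue classes of Proposition~\ref{p:align} are nested. Hence each $\omega\in\Omega$ is $k$-aligned for all $k$ with a unique point $\pi(\omega)\in\hhat$, which we call its \emph{position}.

\begin{prop}\label{p:aperiodic}
The map $\pi\colon\Omega\to\hhat$ is continuous and satisfies $\pi(\sigma^g\omega)=g\,\pi(\omega)$. The SFT $\Omega$ is strongly aperiodic.
\end{prop}

\begin{proof}
The configurations that are $k$-aligned with a given residue class form a closed set. For fixed $k$ these finitely many sets partition $\Omega$, so they are also open, and $\pi$ is continuous. Equivariance was noted after the definition of alignment. Finally, $\sigma^g\omega=\omega$ implies $g\,\pi(\omega)=\pi(\omega)$, and so $g=o$.
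\end{proof}

\section{Exceptional walls -- establishing minimality}\label{s:minimal}

The position $\gamma$ of a configuration determines all of its components, except for $(a,\alpha)$ at sites where the first coordinate of $h\gamma$ vanishes and $(b,\beta)$ at sites where the second one does. Such sites make up at most one $x$-wall and at most one $y$-wall, which we call \emph{exceptional}. There are none if $\gamma$ is generic, so
\begin{equation}\label{e:generic}
\pi^{-1}(\gamma)=\{\omega_\gamma\}\qquad\text{for generic }\gamma.
\end{equation}
In general, we show that the missing information can be read at a single site. Call $\gamma$ \emph{centered} if each of its coordinates is either $0$ or not in $\zz$. By \eqref{e:gen}, any point can be centered by multiplying it on the left by a power of $\xf$, then of $\yf$, then of $\zf$.

\begin{lem}\label{l:exceptional}
Let $\gamma$ be centered. A configuration in $\pi^{-1}(\gamma)$ is determined by the following data:
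\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{i} if $\gamma_1=0$, the counter $a(o)$ and those carries $\alpha_i(o)$ for which $\gamma_i=0$;
\item\label{ii} if $\gamma_2=0$, the counter $b(o)$ and those carries $\beta_i(o)$ for which $\gamma_i=0$.
\end{enumerate}
\end{lem}

\begin{proof}
An exceptional $x$-wall exists only if $\gamma_1=0$. It then consists of the sites $h=(0,y,z)$, for which $h\gamma=(0,y+\gamma_2,z+\gamma_3)$. By Lemma~\ref{l:carries}, on this wall $\alpha_2$ depends only on $y$ and $\alpha_3$ only on $z$. If $j=v(y+\gamma_2)$ is finite, then alignment gives $\beta_1(h)=1$ and $b_1(h)=0$, so by \ref{S3}
\[
\alpha_2(h)=0,\qquad \alpha_3(h)\le e_j(z+\gamma_3).
\]
As $y$ varies, $j$ takes arbitrarily large finite values. Hence $\alpha_2(h)=0$ unless $y+\gamma_2=0$, and $\alpha_3(h)=0$ unless $z+\gamma_3=0$. Since $\gamma$ is centered, the first exception means that $y=\gamma_2=0$, and then $\alpha_2(h)=\alpha_2(o)$. The second means that $z=\gamma_3=0$, and then $\alpha_3(h)=\alpha_3(o)$. So the data in \ref{i} determine $\alpha$ on the wall, and by \ref{R2} they determine $a$ as well.

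An exceptional $y$-wall exists only if $\gamma_2=0$. It then consists of the sites $h=(x,0,z)$, for which $h\gamma=(x+\gamma_1,0,z+\gamma_3)$. Here $\xf h=(x+1,0,z)$, so $\beta_1$ depends only on $x$ and $\beta_3$ only on $z$. The same argument applies, with \ref{S4} and \ref{R3} in place of \ref{S3} and \ref{R2}.
\end{proof}

\begin{prop}\label{p:dense}
The configurations $\omega_\gamma$ with $\gamma$ generic are dense in $\Omega$.
\end{prop}

\begin{proof}
These configurations form a shift invariant set, as $\sigma^g\omega_\gamma=\omega_{g\gamma}$. So it suffices to approximate a configuration $\omega\in\Omega$ whose position $\gamma$ is centered. By the definition of $\ag$ there is a point $p$ with $\Phi(p)=\omega(o)$. Since $\Phi$ is locally constant, we may take $p$ generic. Let $r^{(n)}\in\{0,\dots,2^n-1\}^3$ be congruent to $\gamma$ modulo $2^n$, and put
\[
\gamma^{(n)}=r^{(n)}+2^np\qquad\text{(coordinatewise)}.
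\]
These points are generic and converge to $\gamma$. Let $\omega'\in\Omega$ be a limit point of the sequence $\omega_{\gamma^{(n)}}$. Then $\pi(\omega')=\gamma$ by continuity.

Note that $\gamma^{(n)}_i=2^np_i$ whenever $\gamma_i=0$. Suppose $\gamma_1=0$ and let $j=v(p_1)$. Then $v(\gamma_1^{(n)})=n+j$, and \ref{D4} gives
\[
d_{n+j}(\gamma^{(n)})=d_j(p),\qquad e_{n+j}(\gamma^{(n)}_i)=e_j(p_i)\ \text{ whenever }\gamma_i=0.
\]
In other words, the symbols $\omega_{\gamma^{(n)}}(o)=\Phi(\gamma^{(n)})$ and $\omega(o)=\Phi(p)$ contain the same data \ref{i}. If $\gamma_2=0$, the same computation with $j=v(p_2)$ shows that they contain the same data \ref{ii}. This agreement passes to the limit point, so $\omega'=\omega$ by Lemma~\ref{l:exceptional}.
\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:ssu}]
By Lemma~\ref{l:exist} and Proposition~\ref{p:aperiodic}, $\Omega$ is a non-empty, strongly aperiodic, nearest neighbor SFT. Let $Y\subseteq\Omega$ be a non-empty subshift. The set $\pi(Y)$ is closed and invariant under the dense subgroup $\heis$, so it is all of $\hhat$. By \eqref{e:generic}, $Y$ contains $\omega_\gamma$ for every generic $\gamma$, and Proposition~\ref{p:dense} gives $Y=\Omega$. Hence $\Omega$ is minimal, which proves Theorem~\ref{t:main}. For Theorem~\ref{t:ssu}, take the identity map of $\Omega$ as the factor map.
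\end{proof}

\begin{rem}
The proof exhibits $\Omega$ as an almost one-to-one extension of the odometer $\hhat$. Since generic points have full Haar measure, \eqref{e:generic} shows that $\Omega$ is also uniquely ergodic. On the other hand, the example in \cite{SSU} has two features beyond Theorem~\ref{t:ssu} that we have not tried to keep: it shows Robinson tilings on $\zz^2$ cosets, and it uses only $66$ symbols, far fewer than ours.
\end{rem}

\end{document}
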